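\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amscd,amsthm,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}

\DeclareMathOperator{\I}{Id}
\DeclareMathOperator{\inv}{inv}

\title[The classification of stitched Lagrangian fibrations]
{A short proof of the semi-global classification of stitched Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Casta\~no-Bernard and Matessi classified \emph{stitched Lagrangian fibrations}
near their seam by a sequence of fibrewise closed $1$-forms. We give a short
proof of their theorem. Each half of a stitched fibration has its own
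action-angle coordinates. Writing the symplectic form in both sets shows that
they are related, to infinite order along the seam, by an explicit generating
function. The classification is read off from this relation, and normal forms
come out as a corollary.
\end{abstract}

\section{Introduction}

Near any of its fibres, a smooth proper Lagrangian submersion with connected
fibres looks like the projection $\R^n\times T^n\rightarrow\R^n$. This is the
Arnold-Liouville theorem. Casta\~no-Bernard and Matessi showed in \cite{CBM} that
invariants appear as soon as the fibration is allowed a crease along a
hypersurface. In their \textit{stitched Lagrangian fibrations}, first considered
in \cite{CBM-torino}, the total space $X$ is a smooth symplectic manifold with a
free Hamiltonian circle action and moment map $\mu$. The fibration $f$ is only
required to be smooth on each of the halves $X^+=\{\mu\geq0\}$ and
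$X^-=\{\mu\leq0\}$, which meet along the \textit{seam} $Z$. Such fibrations are an
ingredient in the construction \cite{CBM-3torus} of Lagrangian versions of Gross'
topological torus fibrations \cite{TMS}.

\medskip
Once a Lagrangian section and a homology basis are chosen, $f$ determines a
sequence $\ell=\{\ell_k\}_{k\geq1}$ of closed $1$-forms on the fibres of the
reduced space $\bar Z=Z/S^1$. The pair $(\bar Z,\ell)$ is denoted by $\inv(f)$.
The main result of \cite{CBM} (Theorems 6.11 and 6.12 there) is the following.

\medskip
\noindent\textbf{Theorem.} Every pair $(\bar Z,\ell)$ arises from a stitched
Lagrangian fibration. Two such fibrations have the same invariants if and only
if they are related near their seams by a smooth equivariant symplectomorphism
which covers a smooth diffeomorphism of the bases and respects the seams, the
sections and the homology bases.

\medskip
The proof in \cite{CBM} expands the components of $f$ in Taylor series along $Z$.
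Poisson commutativity becomes an infinite system of nonlinear differential
equations for the coefficients, and a recursive substitution converts its
solutions into sequences of closed forms. Together with the coisotropic
neighbourhood theorem, this is used to extend each half of $f$ across $Z$ as a
Lagrangian fibration. The extensions give normal forms, which are then compared.
The theorem is recalled and applied in \cite{CBM-3torus}\S6 and \cite{CBMS}\S3.
We are not aware of another proof.

\medskip
The proof given here needs none of these steps. It rests on two observations.
Firstly, there is only one candidate for the symplectomorphism: on each half it
must be the identity in action-angle coordinates. So the only question is whether
its two pieces have the same jet along $Z$. Secondly, for a question about jets,
the coordinates of $X^+$ may be extended across $Z$ in an \emph{arbitrary} smooth
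way, because any extension is symplectic to infinite order. Comparing one
coefficient of the symplectic form then expresses the jet of the coordinates of
$X^-$ in terms of $\ell$ (Lemma \ref{lem:key}), and the classification follows.
Apart from calculus, we use only the Arnold-Liouville theorem and Borel's lemma.

\medskip
The formulae of Lemma \ref{lem:key} are a jet version of the classical
construction of action-angle variables from a generating function
\cite{Arnold}\S50. Their first order part is contained in Proposition 4.5 and
Corollary 4.6 of \cite{CBM}. The idea of extending a map which is forced by
action-angle coordinates is used in \cite{CBMS} to construct involutions, and
Taylor series of action integrals classify focus-focus fibres in the work of
V\~u Ng\d{o}c \cite{VuNgoc}. For the existence statement we keep the models of
\cite{CBM}\S5, which are made of graphs of closed $1$-forms. What is new is the
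direct proof that the invariants are well defined and complete.

\medskip
The paper is arranged as follows. In \S\ref{sec:aa} we collect the standard facts
we need, and in \S\ref{sec:def} the definitions. In \S\ref{sec:inv} we define the
invariants and prove the key lemma. The Theorem is proved in \S\ref{sec:class}
(Theorems \ref{thm:class} and \ref{thm:exist}). There we also prove the version
with prescribed action coordinates on the base (Theorem \ref{thm:global}), whose
formulation in \cite{CBM} needs a small amendment (Remark \ref{rem:amend}).
Numbered references to \cite{CBM} follow the arXiv version.

\section{Action-angle coordinates and jets}\label{sec:aa}

Let $T^n=\R^n/\Z^n$ and $S^1=\R/\Z$. The Hamiltonian vector field $\eta$ of a
function $H$ is defined by $\iota_\eta\omega=dH$. On a manifold with boundary,
smooth means smooth up to the boundary. We use the classical theorem in the
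following form (cf.\ \cite{Arnold}\S\S49--50 and \cite{Dui}).

\begin{thm}[Arnold, Liouville]\label{thm:AL}
Let $f:N\rightarrow P$ be a proper submersion with connected Lagrangian fibres
from a symplectic manifold $(N^{2n},\omega)$ onto a contractible manifold.
Boundaries are allowed, provided $\partial N=f^{-1}(\partial P)$. Then $f$ has
Lagrangian sections. Given one such section $\sigma$ and a basis $\gamma$ of
$H_1(N,\Z)$, there are a local diffeomorphism $a:P\rightarrow\R^n$, unique up to
translation, and a unique map $t:N\rightarrow T^n$ such that
$(f,t):N\rightarrow P\times T^n$ is a diffeomorphism and
\[
\omega=\sum_j dt_j\wedge d(a_j\circ f),\qquad t\circ\sigma=0,\qquad
\int_{\gamma_i}dt_j=\delta_{ij}.
\]
\end{thm}

A boundary makes no difference to the usual proof. The Hamiltonian flows of
functions on $P$ are tangent to the compact fibres, so the point of $P$ enters
only as a parameter. Starting from $\sigma$, these flows identify $N$ with the
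quotient of $T^\ast P$ by the lattice spanned by $da_1,\ldots,da_n$.

\medskip
Now let $N$ be any manifold and $r:N\rightarrow\R$ a submersion. Put
$N^+=\{r\geq0\}$, $N^-=\{r\leq0\}$ and $N^0=\{r=0\}$. For smooth maps or forms
defined on $N^-$ near $N^0$, we write
\[
g\equiv h
\]
if $g$ and $h$ have the same derivatives of all orders $\geq 0$ at each point of
$N^0$. By the chain rule, this relation is preserved by algebraic operations,
differentiation, composition and inversion. It is also preserved by integration
over a compact set of parameters. We need three more standard facts.

\begin{itemize}
\item[(J1)] Let $g$ be smooth on $N$ and $h$ smooth on $N^-$. Then $g|_{N^+}$ and
$h$ form a smooth map on $N$ if and only if $g\equiv h$. In particular, two smooth
maps on $N$ which agree on $N^+$ are related by $\equiv$.
\item[(J2)] A smooth map on $N$, or on $N^\pm$, which embeds $N^0$ and has
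invertible differential along $N^0$, embeds a neighbourhood of $N^0$.
\item[(J3)] (Borel's lemma.) Given smooth functions $g_k$ on a manifold $K$, there
is a smooth function on $\R\times K$ whose Taylor series at $r=0$ is
$\sum_k g_kr^k$. (Apply \cite{Hormander}, Theorem 1.2.6, with a partition of
unity.)
\end{itemize}

\section{Stitched Lagrangian fibrations: definitions}\label{sec:def}

We recall the setting of \cite{CBM}\S3 and \S6.

\begin{defi}
Let $(X^{2n},\omega)$ be a symplectic manifold with a free Hamiltonian $S^1$
action and moment map $\mu$. Let $B$ be open in $\R\times M$, where $M$ is an
$(n-1)$-manifold, and let $r$ be the first coordinate on $B$. Define $X^\pm$ and
$B^\pm$ by the signs of $\mu$ and $r$, as above. A continuous $S^1$ invariant
surjection $f:X\rightarrow B$ with $r\circ f=\mu$ is a \textbf{stitched Lagrangian
fibration} if both restrictions $f^\pm:X^\pm\rightarrow B^\pm$ are smooth proper
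submersions with connected Lagrangian fibres. Its \textbf{seam} is
$Z=\mu^{-1}(0)$ and its \textbf{wall} is $\Gamma=f(Z)$.
\end{defi}

\begin{ass}\label{ass}
The pair $(B,\Gamma)$ is diffeomorphic to the standard pair of open balls
$(D^n,D^{n-1})$, and $f$ comes with a \textbf{marking}, consisting of:
\begin{itemize}
\item[\textit{(i)}] a basis $\gamma$ of $H_1(X,\Z)$ such that $\gamma_1$ is the
class of an $S^1$ orbit;
\item[\textit{(ii)}] a continuous section $\sigma$ of $f$ near $\Gamma$, smooth on
each side of $\Gamma$, whose image $L$ is a smooth Lagrangian submanifold of $X$.
\end{itemize}
We write $F=(X,B,f,\gamma,\sigma)$.
\end{ass}

\begin{defi}
We say that $F$ and $F'$ are \textbf{equivalent} if there is a commutative diagram
\[
\begin{CD}
f^{-1}(W) @>\Psi>> (f')^{-1}(W')\\
@VfVV @VVf'V\\
W @>\phi>> W'
\end{CD}
\]
in which $W$ and $W'$ are neighbourhoods of the walls, $\phi$ is a $C^\infty$
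diffeomorphism, and $\Psi$ is an equivariant $C^\infty$ symplectomorphism with
$\Psi(Z)=Z'$, $\Psi_\ast\gamma=\gamma'$ and $\Psi\circ\sigma=\sigma'\circ\phi$.
\end{defi}

We shall freely replace $B$ by a smaller tubular neighbourhood of $\Gamma$. Since
$f$ is proper, any neighbourhood of $Z$ contains the preimage of such a set.

\begin{rem}
Markings always exist. Take a Lagrangian section of $f^+$, let $K$ be the image of
$\Gamma$ under it, and extend the corresponding angle $t_1$ to a smooth real
function $H$ near $K$ vanishing on $K$. The Hamiltonian vector field of $H$ is
transverse to $Z$ along $K$. Its flow therefore sweeps the isotropic manifold $K$
into a Lagrangian $L$ transverse to $Z$. By (J2), $f^\pm$ embeds $L\cap X^\pm$
near $K$, so $L$ is the image of a section as in \textit{(ii)}.
\end{rem}

\section{The invariants}\label{sec:inv}

Let $(a^\pm,t^\pm)$ be the action-angle coordinates of $f^\pm$ given by $\sigma$
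and $\gamma$. The flow of $\mu$ has period one and its orbits represent
$\gamma_1$, so we can take $a_1^\pm=r$. As in \cite{CBM}, we use $a^+$ to identify
$\Gamma$ with an open subset of $\{0\}\times\R^{n-1}$, well defined up to
translation. (For non-injective $a^+|_\Gamma$ see Remark \ref{rem:imm}.) Then
$t^+$ gives identifications
\[
Z=\Gamma\times T^n,\qquad \bar Z:=Z/S^1=\Gamma\times T^{n-1}.
\]

Choose \emph{any} smooth extensions
\[
b:B\rightarrow\R^n\ \text{ of }\ a^+,\qquad
(x,y):X\rightarrow\R^n\times T^n\ \text{ of }\ (a^+\circ f,\,t^+),
\]
subject only to $b_1=r$ and $x_1=\mu$. We also write $b$ for $b\circ f$. On $X^+$
the functions $x$ and $b$ coincide. On $X^-$ they may differ, since $b\circ f$
need not be smooth across $Z$.

By (J2), after shrinking $B$, the maps $b$ and $(x,y)$ are charts on $B$ and $X$.
Likewise $(b,y)$ identifies $X^-$ with $b(B^-)\times T^n$, because it is the
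identity on $Z$ and its first component is $\mu$. Thus on $X^-$ we can write
\[
x=x(b,y),\qquad a^-=a(b),\qquad t^-=t(b,y),
\]
where $x_1=b_1$ everywhere and $x=b$ along $Z$.

\begin{defi}\label{def:inv}
The \textbf{invariants} of $F$ are the pair $\inv(F)=(\bar Z,\ell)$, taken up to
translation of $\Gamma$, where $\ell=\{\ell_k\}_{k\geq1}$ is defined by the Taylor
expansion at $b_1=0$
\begin{equation}\label{eq:ell}
\sum_{j=2}^n\big(x_j(b,y)-b_j\big)\,dy_j\ \sim\ \sum_{k\geq1}\ell_k\,b_1^k .
\end{equation}
\end{defi}

In other words, $\ell$ is the jet of $x(b,y)$ along $Z$. It does not depend on the
extensions, since by (J1) any two choices of them have the same jets. We check in
Corollary \ref{cor:normal} that this definition agrees with that of \cite{CBM}.

\medskip
Pass to the universal cover of the fibres, so that $y\in\R^n$, and lift $t$ to an
$\R^n$-valued function with $t(b,0)=0$ for $b\in\Gamma$. Let $e_1,\ldots,e_n$ be
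the standard basis of $\R^n$. Both $dy$ and $dt$ are dual to $\gamma$, so
$t(b,y+e_j)=t(b,y)+e_j$. Define
\[
S(b,y)=\int_0^y\sum_k x_k\,dy_k=\int_0^1\sum_k y_k\,x_k(b,sy)\,ds .
\]

\begin{lem}\label{lem:key}
The additive constant in $a^-$ can be chosen so that $a^-=a^+$ on $\Gamma$. With
this choice, for all indices,
\[
\textit{(i)}\ \ \frac{\partial x_k}{\partial y_l}\equiv
\frac{\partial x_l}{\partial y_k},\qquad
\textit{(ii)}\ \ a_j(b)\equiv S(b,e_j),\qquad
\textit{(iii)}\ \ \sum_j t_j\,\frac{\partial a_j}{\partial b_i}\equiv
\frac{\partial S}{\partial b_i}.
\]
\end{lem}

\begin{proof}
The forms $\omega$ and $\sum_k dy_k\wedge dx_k$ are smooth on $X$ and agree on
$X^+$. Hence on $X^-$
\[
\sum_j dt_j\wedge da_j=\omega\equiv\sum_k dy_k\wedge dx_k .
\]
Expand both sides in the coordinates $(b,y)$. Since $a$ depends only on $b$, the
left hand side has no $dy_k\wedge dy_l$ terms, and this is \textit{(i)}. The
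coefficients of $dy_k\wedge db_i$ give
\[
\sum_j\frac{\partial t_j}{\partial y_k}\,\frac{\partial a_j}{\partial b_i}
\equiv\frac{\partial x_k}{\partial b_i}.
\]
Multiplying by $dy_k$, summing over $k$ and integrating along the segment from $0$
to $y$, we obtain
\begin{equation}\label{eq:int}
\sum_j\big(t_j(b,y)-t_j(b,0)\big)\frac{\partial a_j}{\partial b_i}
\equiv\frac{\partial S}{\partial b_i}(b,y).
\end{equation}
At $y=e_j$ this says that $a_j(b)-S(b,e_j)$ has differential $\equiv0$. This
function is therefore constant on $\Gamma$, and choosing the constant to be zero
gives \textit{(ii)}. On $\Gamma$ we have $S(b,e_j)=b_j$, so $a^-=a^+$ there.

To deduce \textit{(iii)} from (\ref{eq:int}) we need $t(b,0)\equiv0$. The map $y$
is smooth on the manifold $L$ and vanishes on $L\cap X^+$, so
$y\circ\sigma\equiv0$ on $B^-$. Hence
$t(b,0)\equiv t\big(b,y(\sigma(b))\big)=0$.
\end{proof}

Let $\mathscr L_{\bar Z}$ be the set of sequences of smooth forms
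$\sum_{j\geq2}c_j\,dy_j$ on $\bar Z$ which are closed on each fibre of
$\bar Z\rightarrow\Gamma$. Since $x_1=b_1$, part \textit{(i)} with $l=1$ shows
that the $\ell_k$ do not depend on $y_1$. The other cases of \textit{(i)} show
that they are fibrewise closed. Therefore $\ell\in\mathscr L_{\bar Z}$.

\section{The semi-global classification}\label{sec:class}

\begin{thm}\label{thm:class}
Let $F$ and $F'$ be stitched Lagrangian fibrations satisfying Assumption
\ref{ass}. Then $F$ and $F'$ are equivalent if and only if $\inv(F)=\inv(F')$.
\end{thm}

\begin{proof}
Let $(\Psi,\phi)$ be an equivalence. Since $\Psi$ is equivariant and symplectic
and $\Psi(Z)=Z'$, we have $\mu'\circ\Psi=\mu$ near $Z$. By the uniqueness in
Theorem \ref{thm:AL}, it pulls the action-angle coordinates of $X'^+$ back to
those of $X^+$, up to translation. So we may use $b=b'\circ\phi$ and
$(x,y)=(x',y')\circ\Psi$ as the extensions for $F$. Then $x(b,y)$ and $x'(b,y)$
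are the same function, and the invariants agree.

\medskip
Conversely, suppose $\inv(F)=\inv(F')$, so that $\Gamma=\Gamma'$ and
$x(b,y)\equiv x'(b,y)$. By (J2), $a^\pm$ and $a'^\pm$ are charts onto one-sided
neighbourhoods of $\Gamma$. Over their common range define
\begin{equation}\label{eq:Psi}
\phi^\pm=(a'^\pm)^{-1}\circ a^\pm,\qquad
\Psi^\pm=(a'^\pm\circ f',\,t'^\pm)^{-1}\circ(a^\pm\circ f,\,t^\pm).
\end{equation}
Each $\Psi^\pm$ is a symplectomorphism covering $\phi^\pm$. It respects the
markings and the moment maps, and so it is equivariant. It remains to show that
the two halves of each map fit together smoothly. The same will then hold for the
inverses, by symmetry.

From $x\equiv x'$ we get $S\equiv S'$. Lemma \ref{lem:key}\textit{(ii)} gives
$a\equiv a'$. Since the matrix $(\partial a_j/\partial b_i)$ is invertible,
\textit{(iii)} then gives $t\equiv t'$. Thus the changes of coordinates
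\[
E(b,y)=\big(x(b,y),y\big),\qquad A(b,y)=\big(a(b),t(b,y)\big)
\]
satisfy $E\equiv E'$ and $A\equiv A'$. In the smooth charts $b$, $b'$ of the bases
and $(x,y)$, $(x',y')$ of the total spaces, we have $\phi^+=\I$ and $\Psi^+=\I$,
while
\[
\phi^-=(a')^{-1}\circ a\equiv\I,\qquad
\Psi^-=E'\circ(A')^{-1}\circ A\circ E^{-1}\equiv\I .
\]
By (J1), $\phi^\pm$ and $\Psi^\pm$ form smooth maps $\phi$ and $\Psi$.
\end{proof}

\begin{thm}\label{thm:exist}
Let $\Gamma\subseteq\R^{n-1}$ be an open set diffeomorphic to a ball and let
$\bar Z=\Gamma\times T^{n-1}$. Every $\ell\in\mathscr L_{\bar Z}$ occurs in the
invariants $(\bar Z,\ell)$ of a stitched Lagrangian fibration satisfying
Assumption \ref{ass}.
\end{thm}

\begin{proof}
Write $\ell_k=\sum_{j\geq2}p_{jk}\,dy_j+d_yh_k$. Here the periods
$p_{jk}=\int_{\gamma_j}\ell_k$ are functions on $\Gamma$, and $h_k$ is the
function on $\bar Z$ obtained by integrating $\ell_k-\sum_j p_{jk}\,dy_j$ along
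the fibres from $y=0$. By (J3) there are smooth functions $p_j$ on
$\R\times\Gamma$ and $h$ on $\R\times\bar Z$ with Taylor series
$\sum_{k\geq1}p_{jk}b_1^k$ and $\sum_{k\geq1}h_kb_1^k$. Define $E(b,y)=(x,y)$ by
\[
x_1=b_1,\qquad x_j=b_j+p_j+\frac{\partial h}{\partial y_j}\quad(j\geq2).
\]
This map fixes $\Gamma\times T^n$ pointwise and preserves the first coordinate. By
(J2) it is a diffeomorphism from $W\times T^n$ onto an open set
$V\subseteq\R^n\times T^n$, for some tubular neighbourhood $W$ of $\Gamma$.

Give $\R^n\times T^n$ the form $\sum_j dy_j\wedge dx_j$ and the $S^1$ action by
translations in $y_1$. Let $\pi(x,y)=x$ and $u=\pi\circ E^{-1}:V\rightarrow W$.
The fibre $u^{-1}(b)$ is the graph of the closed form $\sum_j x_j(b,y)\,dy_j$,
which is independent of $y_1$. So it is an $S^1$ invariant Lagrangian torus. Hence
\begin{equation}\label{eq:model}
f_u=\begin{cases}
\pi & \text{on } Y^+=W^+\times T^n,\\
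u & \text{on } Y^-=V\cap\{x_1\leq0\}
\end{cases}
\end{equation}
is a stitched fibration of the open set $Y=Y^+\cup Y^-$ over $W$. Mark it by the
standard basis of $H_1(T^n,\Z)$ and by the Lagrangian $Y\cap\{y=0\}$, which is the
image of the section equal to $(b,0)$ on $W^+$ and to $E(b,0)$ on $W^-$. Taking
the standard coordinates as extensions, we see that the left hand side of
(\ref{eq:ell}) is $\sum_j p_j\,dy_j+d_yh$. Its Taylor coefficients are the
$\ell_k$.
\end{proof}

A \textbf{normal form} of $F$, in the sense of \cite{CBM}, is an equivalent
fibration of the type (\ref{eq:model}), marked in the same way. In it $u$ may be
any smooth, proper, $S^1$ invariant Lagrangian submersion near $\Gamma\times T^n$
with $u_1=x_1$ and $u=\pi$ on $\Gamma\times T^n$. The invariants are defined there
by writing $u^{-1}(b)$ as the graph of $\sum_j x_j(b,y)\,dy_j$ and expanding as in
(\ref{eq:ell}).

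\begin{cor}\label{cor:normal}
Every $F$ has a normal form, and $\inv(F)$ coincides with the invariants defined
in \cite{CBM}.
\end{cor}

\begin{proof}
By Theorem \ref{thm:class}, the fibration built from $\inv(F)$ in Theorem
\ref{thm:exist} is a normal form of $F$. For any normal form, the definition of
\cite{CBM} is Definition \ref{def:inv} with the standard coordinates as
extensions. It therefore gives $\inv(F)$, again by Theorem \ref{thm:class}.
\end{proof}

\begin{rem}\label{rem:imm}
When $n\geq3$, the map $\rho=a^+|_\Gamma:\Gamma\rightarrow\R^{n-1}$ may be only a
local diffeomorphism. In that case $\rho$ is part of the invariants, and
$\inv(F)=\inv(F')$ means that some diffeomorphism $\Gamma\rightarrow\Gamma'$
covering a translation carries $\ell$ to $\ell'$. Near the wall or the seam, each
of $a^\pm$, $b$ and $x$ lifts through
$\I\times\rho:\R\times\Gamma\rightarrow\R^n$, and the lift extending $\I_\Gamma$
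(respectively $f|_Z$) is unique. With $\R\times\Gamma$ in place of $\R^n$, and all
formulae read in the local coordinates $\rho$, the proofs above are unchanged.
\end{rem}

We turn to the version in which the base and its action coordinates are
prescribed. A change of coordinates near $\Gamma$ is \textbf{admissible} if it is
a homeomorphism which preserves the first coordinate and is a diffeomorphism on
each closed side of $\Gamma$. Composing with one takes stitched fibrations to
stitched fibrations.

\begin{thm}\label{thm:global}
Let $U\subseteq\R^n$ be open, let $\Gamma=U\cap(\{0\}\times\R^{n-1})$, and assume
$(U,\Gamma)$ is diffeomorphic to $(D^n,D^{n-1})$. Let
$\ell\in\mathscr L_{\bar Z}$ and let $m_2,\ldots,m_n$ be integers with
$\int_{\gamma_j}\ell_1=m_j$. Then there is a marked stitched fibration
$f:X\rightarrow U$, with $\sigma$ defined on all of $U$,\footnote{This is no
restriction. On a collar of $\Gamma$ in $U^\pm$, a section $\sigma$ as in
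Assumption \ref{ass} differs from a global Lagrangian section of $f^\pm$ by the
differential of a function. Cutting off this function extends the germ of
$\sigma$ to $U^\pm$.} such that:
\begin{itemize}
\item[\textit{(i)}] the standard coordinates of $U$ are action coordinates on
$U^+$ for the basis $\gamma$, and on $U^-$ for the basis
$\gamma^-=(\gamma_1,\gamma_2-m_2\gamma_1,\ldots,\gamma_n-m_n\gamma_1)$;
\item[\textit{(ii)}] there is an admissible change of coordinates $\psi$, equal to
the identity on the positive side, such that $\psi\circ f$ has invariants
$(\bar Z,\ell)$, computed with $a^+=\I$.
\end{itemize}
This fibration is unique up to a smooth symplectomorphism commuting with the
projections to $U$. One can take $\psi=\I$ if and only if
\begin{equation}\label{eq:periods}
\int_{\gamma_j}\ell_k=0\qquad\text{for all } j\geq2,\ k\geq2 .
\end{equation}
\end{thm}

\begin{proof}
Consider any $F$ with invariants $(\bar Z,\ell)$. On its negative half, the
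action-angle coordinates for $\gamma^-$ are
\begin{equation}\label{eq:linear}
(a_1,\,a_2-m_2a_1,\ldots,a_n-m_na_1),\qquad
\Big(t_1+\sum_{j\geq2}m_jt_j,\ t_2,\ldots,t_n\Big).
\end{equation}
Let $\alpha$ be given by these action coordinates on $B^-$ and by $a^+=b$ on
$B^+$. By Lemma \ref{lem:key}, $\alpha$ is admissible near $\Gamma$, and on $B^-$
\[
\alpha_j\ \sim\ b_j+\sum_{k\geq2}b_1^k\int_{\gamma_j}\ell_k\qquad(j\geq2).
\]
So by (J1), $\alpha$ is smooth if and only if (\ref{eq:periods}) holds.

\medskip
For existence, take for $F$ the fibration $f_u:Y\rightarrow W$ of Theorem
\ref{thm:exist}, with $W$ so small that $\alpha$ embeds it in $U$. The
action-angle coordinates for $\gamma$ and $\gamma^-$ identify $Y-Z$ with
$(\alpha(W)-\Gamma)\times T^n$, respecting the symplectic forms, the $S^1$ actions
and the zero sections. Glue $Y$ to $(U-\Gamma)\times T^n$ by this identification.
Let $f$ be $\alpha\circ f_u$ on the first piece and the projection on the second.
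Each piece is the preimage of an open subset of $U$, so the resulting manifold $X$
is Hausdorff and $f$ is proper. Then \textit{(i)} holds, and \textit{(ii)} holds
with $\psi=\alpha^{-1}$.

If (\ref{eq:periods}) holds, then $\psi$ is a diffeomorphism, so $f$ is equivalent
to $\psi\circ f$ and we can omit $\psi$. Conversely, if \textit{(i)} and
\textit{(ii)} hold with $\psi=\I$, then the map $\alpha$ of $f$ is the identity.
It is thus smooth, and (\ref{eq:periods}) follows.

\medskip
For uniqueness, let $f$ and $f'$ both satisfy \textit{(i)} and \textit{(ii)}. By
\textit{(i)}, action-angle coordinates identify both $X^\pm$ and $X'^\pm$ with
$U^\pm\times T^n$. This gives symplectomorphisms $X^\pm\rightarrow X'^\pm$ over
$U^\pm$. As functions on the total space, action-angle coordinates are not
affected by $\psi$ or $\psi'$, and the linear change (\ref{eq:linear}) is the same
for both fibrations. Near the seam our two maps are therefore the maps $\Psi^\pm$
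of (\ref{eq:Psi}) for $\psi\circ f$ and $\psi'\circ f'$. By \textit{(ii)} and the
proof of Theorem \ref{thm:class}, they fit together smoothly.
\end{proof}

\begin{rem}\label{rem:amend}
Theorem 6.12 of \cite{CBM} is stated with neither $\psi$ nor condition
(\ref{eq:periods}). If $U$ carries its standard smooth structure, one of the two
is needed. For example, take $n=2$, $\ell_2=dy_2$ and $\ell_k=0$ for $k\neq2$. The
second action coordinate is then $b_2$ on the positive side and
$\equiv b_2+b_1^2$ on the negative side, so it is not a smooth function on the
base. The statement of \cite{CBM} is correct for all $\ell$ when the action
coordinates are understood as an admissible chart, which is what Theorem
\ref{thm:global} says. The Theorem in the Introduction is not affected.
\end{rem}

\end{document}
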